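\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\e{\varepsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathcal E}}
\def\loc{{\rm loc}}
\def\hom{{\rm hom}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TV}{TV}

\title{Sharp extension theorems from periodic sets\\ and homogenization of non-local functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} We characterize the measurable periodic sets from which functions can be extended with control of a convolution-type energy, both for a fixed kernel and uniformly in the range of interaction. As an application we homogenize non-local energies on perforated domains when this range is much smaller than the period.

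\smallskip\noindent
{\bf Keywords:} extension operators, non-local functionals, perforated domains, homogenization

\smallskip\noindent
{\bf AMS Classifications.} 46E35, 49J45, 35B27, 74Q05

\section{Introduction}
This paper deals with non-local energies of the form
\begin{equation}\label{energy}
F_\e(u)=\frac1{h^{d+p}}\int_{(\Omega\cap\e E)^2}a\Bigl(\frac{y-x}{h}\Bigr)|u(y)-u(x)|^p\,dx\,dy,
\end{equation}
where $\Omega\subset\R^d$ is open, $E$ is a periodic set, $\e$ is the period and $h=h_\e$ is the range of interaction, or horizon. The usual hypotheses on the kernel $a\ge0$ are
\begin{equation}\label{kernel}
\int_{\R^d}a(\xi)(1+|\xi|^p)\,d\xi<+\infty,\qquad a(\xi)\ge c>0\ \text{ for }|\xi|<r_0 .
\end{equation}

For $E=\R^d$ these energies approximate $p$-Dirichlet integrals \cite{BBM}, and their variational theory is developed in \cite{AABPT}. When $E$ has holes, compactness is obtained by extending $u$ inside them. For Sobolev functions this was done in \cite{ACDP}, and for \eqref{energy} with $p=2$ and compact holes in \cite{BP}. The most general extension theorem for \eqref{energy} known to us is due to Braides, Chiad\`o Piat and D'Elia \cite{BCD}. Write $\E_r(u,A)$ for the integral of $|u(y)-u(x)|^p$ over the pairs in $A\times A$ with $|y-x|<r$. They prove that, if $1<p<\infty$ and $E$ is open, connected and Lipschitz, then there are a radius $R=R(E)$ and linear $L^p$-bounded extension operators $T_\e$ such that
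\begin{equation}\label{old}
\E_{\e R}(T_\e u,\Omega')\le c_2(r)\,\E_{\e r}(u,\Omega\cap\e E),
\end{equation}
where $\Omega'$ is $\Omega$ minus a boundary layer of order $\e$. No bound on $c_2(r)$ is given, so that \eqref{old} does not cover the case $h\ll\e$. For periodic arrays of disjoint compact sets, Braides, Scalabrino and Trifone \cite{BST} obtain compactness for $p=2$ through cell averages, when $h/\e$ exceeds a geometric threshold.

We replace the hypotheses of \cite{BCD} by necessary and sufficient ones, and we find the optimal form of \eqref{old}. Theorem \ref{fixed} concerns a fixed kernel, which is only assumed integrable. It characterizes the measurable sets for which an estimate like \eqref{old} holds. In particular, the Lipschitz assumption can be dropped and $R$ is arbitrary.

Our main result is Theorem \ref{main}. For $1<p<\infty$ it states that \eqref{old} holds {\em with $R=r$ and a constant independent of $r$} if and only if $E$ has the Sobolev extension property of \cite{ACDP}. In that case a single linear operator preserves the energies of all radial non-increasing kernels, with the same constant. For the sets of \cite{BCD} this gives $c_2(r)\le C(R/r)^{d+p}$ for $r\le R$, and the exponent is optimal. The proof combines the density argument and the Whitney-type operator of \cite{HKT,Sh} with the splitting that relates moduli of continuity to $K$-functionals \cite{JS}. A related characterization of bounded Sobolev extension domains, through fractional seminorms, is given in \cite{MM}. For fractional kernels it is also shown there that a density condition suffices for an extension estimate uniform as the order tends to $1$.

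The equivalence persists for $p=1$ (Theorem \ref{one}). Here the maximal function is not available, and linear extension operators seem to be known only for special classes of domains (see \cite{KRZ,GR}). We construct them by means of a partition lemma on $\Z^d$. At this endpoint the result is weaker in two respects: the operator depends on $r$, and so does our bound on its $L^1$-norm. We do not know whether this can be avoided.

In Section \ref{sect-hom} we compute the $\Gamma$-limit of \eqref{energy} for $h\ll\e$. The corresponding result for non-degenerate coefficients is due to Brusca \cite{Br}.

\subsubsection*{Notation}
\begin{itemize}
\item $Q=[-\frac12,\frac12)^d$. The open ball is $B_\rho(x)$, and $B_\rho=B_\rho(0)$. We fix $\ell=4\sqrt d$ and $B=B_\ell$. For $z\in\Z^d$ we write $A^z=z+A$.
\item $\Omega(\lambda)=\{x\in\Omega:\dist(x,\partial\Omega)>\lambda\}$, and $u_A$ is the mean of $u$ on $A$.
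\item $\E_a(u,A)=\int_{A\times A}a(y-x)|u(y)-u(x)|^p\,dx\,dy$, so that $\E_r$ corresponds to $a=\chi_{B_r}$. We set $a_\e=a(\cdot/\e)$.
\item $E$ is measurable, $E^z=E$ for all $z\in\Z^d$, and $\theta=|E\cap Q|>0$. The support of the measure $\chi_E\,dx$ is $K$. Note that $\dist(x,K)\le\sqrt d/2$ for all $x$.
\item If $p=1$, then $W^{1,p}$ stands for $BV$ and $\int|\nabla v|$ for the total variation.
\item Constants never depend on $u$, $\Omega$, $\e$ or $r$, unless this is stated.
\end{itemize}

\section{The extension theorems}
A linear map $T_\e:L^p(\Omega\cap\e E)\to L^p(\Omega)$ is an {\em extension operator} if $T_\e u=u$ a.e.\ in $\Omega\cap\e E$. The statements involve the following two properties of $E$. In the first one we take $a$ even, since symmetrizing $a$ does not change $\E_a$.

\begin{definition}\label{conn}
Let $a\in L^1(\R^d)$ be even and non-negative. The set $E$ is {\em $a$-connected} if
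\begin{itemize}
\item[(i)] there is $c>0$ such that $\int_Ea(y-x)\,dy\ge c$ for a.e.\ $x\in E$;
\item[(ii)] $\int_A\int_{E\setminus A}a(y-x)\,dy\,dx>0$ whenever $A\subset E$, $|A|>0$ and $|E\setminus A|>0$.
\end{itemize}
\end{definition}

\begin{definition}\label{sob}
The set $E$ is a {\em $p$-extension set} if there are $k\ge\ell$ and $C$ such that for every $\varphi\in C^\infty(\R^d)$ there is $v\in W^{1,p}(B)$ with
\[
v=\varphi\ \text{ a.e.\ in }E\cap B,\qquad \int_B|\nabla v|^p\,dx\le C\int_{E\cap B_k}|\nabla\varphi|^p\,dx .
\]
\end{definition}

By \cite[Theorem 2.1]{ACDP}, every periodic connected open set with Lipschitz boundary is a $p$-extension set for $1\le p<\infty$.

\begin{thm}\label{fixed}
Let $1\le p<\infty$ and let $E$ be $a$-connected. There are $k_0,c_1,c_2$, depending only on $E,a,p$, such that for every open $\Omega$ and every $\e>0$ there is an extension operator $T_\e$ with
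\begin{gather}
\int_\Omega|T_\e u|^p\,dx\le c_1\int_{\Omega\cap\e E}|u|^p\,dx,\label{Lp}\\
\E_{\e R}\bigl(T_\e u,\Omega(\e(k_0+R))\bigr)\le c_2(1+R)^{d+p}\,\E_{a_\e}(u,\Omega\cap\e E)\quad\text{for all }R>0.\label{fix}
\end{gather}
Conversely, let $a\in L^1(\R^d)$ be even and non-negative. Suppose that there are $R,k_0,c_2$ such that, for $\e=1$ and every ball $\Omega$, each $u$ has some extension satisfying the inequality in \eqref{fix}. Then $E$ is $a$-connected.
\end{thm}

\begin{thm}\label{main}
Let $1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $E$ is a $p$-extension set.
\item[\rm(b)] There are $k_0,c_1,c_2$, depending only on $E$ and $p$, such that for every open $\Omega$ and every $\e>0$ there is an extension operator $T_\e$ satisfying \eqref{Lp} and
\begin{equation}\label{unif}
\E_a\bigl(T_\e u,\Omega(\e k_0)\bigr)\le c_2\,\E_a(u,\Omega\cap\e E)
\end{equation}
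for every radial non-increasing $a:\R^d\to[0,+\infty]$.
\item[\rm(c)] There are $k\ge\ell$, $C$ and a sequence $r_j\to0$ such that, for every $\varphi\in C^\infty(\R^d)$ and every $j$, some $v_j\in L^p(B)$ satisfies $v_j=\varphi$ a.e.\ in $E\cap B$ and $\E_{r_j}(v_j,B)\le C\,\E_{r_j}(\varphi,E\cap B_k)$.
\end{itemize}
\end{thm}

\begin{thm}\label{one}
For $p=1$ conditions {\rm(a)} and {\rm(c)} are equivalent to
\begin{itemize}
\item[\rm(b$'$)] There are $k_0,c_1,c_2$, depending only on $E$, such that for every open $\Omega$ and all $\e,r>0$ there is an extension operator of norm at most $c_1\max\{1,1/r\}$ satisfying \eqref{unif} for $a=\chi_{B_{\e r}}$.
\end{itemize}
\end{thm}

\begin{rmk}
Let $a=\chi_{B_r}$. The function $x\mapsto|E\cap B_r(x)|$ is continuous, periodic and positive on $K$, so (i) in Definition \ref{conn} always holds. Condition (ii) holds if and only if any two points of $K$ are joined by a finite chain in $K$ with steps shorter than $r$. Indeed, the classes of points so joined are relatively open in $K$ and at mutual distance at least $r$. Conversely, if (ii) fails, the supports of $\chi_A\,dx$ and $\chi_{E\setminus A}\,dx$ cover $K$ and are at distance at least $r$.

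Hence Theorem \ref{fixed} applies to every periodic connected open set and every kernel satisfying \eqref{kernel}. Such a set need not satisfy (b): an outward cusp is excluded by Lemma \ref{density} below.
\end{rmk}

\begin{rmk}
By \eqref{unif} and Lemma \ref{subdiv} below, for $0<r\le R$ we have
\[
\E_{\e R}\bigl(T_\e u,\Omega(\e(k_0+R))\bigr)\le C\Bigl(\frac Rr\Bigr)^{d+p}\E_{\e r}(u,\Omega\cap\e E),
\]
which contains the theorem of \cite{BCD}. No extension gives a smaller exponent. To see this take $\e=R=1$, a large ball $\Omega$ and $u(x)=x_1$. The left-hand side is at least $\E_1(u,E\cap\Omega(k_0+1))>0$, while $\E_r(u,\Omega\cap E)\le|\Omega||B_1|r^{d+p}$.
\end{rmk}

\subsection{Technical lemmas and proof of the main results}
By scaling we may take $\e=1$. We construct linear maps $T:L^p_\loc(E)\to L^p_\loc(\R^d)$ which commute with integer translations and satisfy $Tu=u$ on $E$. Given $u\in L^p(\Omega\cap E)$, we set it equal to $0$ on $E\setminus\Omega$ and restrict $Tu$ to $\Omega$.

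We use two estimates on the unit cell. The first is
\begin{equation}\label{cell1}
\int_Q|Tu-c|^p\,dx\le C\int_{E\cap B}|u-c|^p\,dx\quad\text{for all }c\in\R,
\end{equation}
whose translates with $c=0$ add up to \eqref{Lp}. The second is
\begin{equation}\label{cell2}
\int_{B_r}\int_Q|Tu(x+\xi)-Tu(x)|^p\,dx\,d\xi\le C\,\E_a(u,E\cap B_k).
\end{equation}
If $Q^z$ meets $\Omega(k+\ell)$ then $B_k(z)\subset\Omega$, and these balls have bounded overlap. Hence \eqref{cell2} implies
\begin{equation}\label{summed}
\E_r\bigl(Tu,\Omega(k+\ell)\bigr)\le C\,\E_a(u,\Omega\cap E).
\end{equation}

We begin with a standard subdivision argument.

\begin{lemma}\label{subdiv}
If every segment shorter than $R$ with endpoints in $A'$ lies in $A$, then $\E_R(w,A')\le n^{d+p}\E_{R/n}(w,A)$ for every integer $n\ge1$. This applies to $A'=\Omega(k+R)$, $A=\Omega(k)$, and to $A'=A$ convex.
\end{lemma}
\begin{proof}
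With $x_i=x+\frac in(y-x)$ we have $|w(y)-w(x)|^p\le n^{p-1}\sum_i|w(x_i)-w(x_{i-1})|^p$, and each map $(x,y)\mapsto(x_{i-1},x_i)$ has Jacobian $n^{-d}$.
\end{proof}

The next lemma deals with all large horizons at once.

\begin{lemma}\label{large}
Suppose that $T$ satisfies \eqref{cell1}, and \eqref{cell2} with $r=1$ and $a=\chi_{B_1}$. Then there are $k_0$ and $C$ such that $\E_r(Tu,\Omega(k_0))\le C\,\E_r(u,\Omega\cap E)$ for all $r\ge1$.
\end{lemma}
\begin{proof}
For $1\le r\le10\ell$ use \eqref{summed} and Lemma \ref{subdiv}. Let $r>10\ell$ and set
\[
I(z,z')=\int_{E\cap B^z}\int_{E\cap B^{z'}}|u(x)-u(y)|^p\,dy\,dx .
\]
Applying \eqref{cell1} in each variable, we see that $\E_r(Tu,\Omega(7\ell))\le C\sum I(z,z')$. The sum runs over the pairs such that $Q^z$ and $Q^{z'}$ meet $\Omega(7\ell)$ and $|z-z'|<r+\ell$.

Call $(\zeta,\zeta')\in\Z^d\times\Z^d$ {\em short} if $|\zeta-\zeta'|\le r-2\ell$ and $B^\zeta,B^{\zeta'}\subset\Omega$. By bounded overlap, the sum of $I$ over all short pairs is at most $C\E_r(u,\Omega\cap E)$. If a pair $(z,z')$ in our sum is not short, then $|z'-z|>8\ell$. Choose $b\in\Z^d$ within distance $\ell$ of $4\ell\frac{z'-z}{|z'-z|}$. Then $|b|\le5\ell$, and the pairs
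\[
(z,z'-b),\qquad(z'-b,z+b),\qquad(z+b,z')
\]
are short. Since all the sets $E\cap B^z$ have the same measure, $I^{1/p}$ satisfies the triangle inequality. So $I(z,z')$ is controlled by these three terms, and each short pair is used a bounded number of times.
\end{proof}

Theorem \ref{fixed} rests on the following Poincar\'e inequality. Chains of averages are used in the same way in \cite{BP,BCD,BST}.

\begin{lemma}\label{poinc}
If $E$ is $a$-connected, there are $k$ and $C$ such that
\[
\inf_{c\in\R}\int_{E\cap B}|u-c|^p\,dx\le C\,\E_a(u,E\cap B_k).
\]
\end{lemma}
\begin{proof}
Let $4\mu$ be the constant in Definition \ref{conn}(i). Choose $L$ such that $b=a\chi_{B_L}$ satisfies $\|a-b\|_{L^1}\le\mu$. Tile $\R^d$ by equal cubes so small that $\|b(\cdot-x)-b(\cdot-x')\|_{L^1}\le\mu$ whenever $x,x'$ lie in the same cube. We call {\em pieces} the intersections of $E$ with these cubes that have positive measure.

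For a.e.\ $x,x'$ in a piece $P$, the function $\min\{b(y-x),b(y-x')\}$ has integral at least $2\mu$ over $y\in E$. Multiply the inequality
\[
|u(x)-u(x')|^p\le2^{p-1}\bigl(|u(y)-u(x)|^p+|u(y)-u(x')|^p\bigr)
\]
by this function and integrate over $y\in E$ and $x,x'\in P$. By Jensen's inequality we obtain
\begin{equation}\label{piece}
\int_P|u-u_P|^p\,dx\le C\,\E_a\bigl(u,E\cap(P+B_L)\bigr).
\end{equation}
Call $P,P'$ adjacent if $\sigma=\int_P\int_{P'}a(y-x)\,dy\,dx>0$. In that case
\begin{equation}\label{edge}
\sigma|u_P-u_{P'}|^p\le C\Bigl(\int_P|u-u_P|^p\,dx+\E_a(u,P\cup P')+\int_{P'}|u-u_{P'}|^p\,dx\Bigr).
\end{equation}
By Definition \ref{conn}(ii) the resulting graph is connected. Join the finitely many pieces that meet $B$ to one of them, $P_0$, by finite paths. Then \eqref{piece} and \eqref{edge} give the claim with $c=u_{P_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
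Let $T^0u=u$ on $E$ and $T^0u=u_{E\cap Q^z}$ on $Q^z\setminus E$. By Jensen's inequality,
\[
\int_{Q^z}|T^0u-c|^p\,dx\le\frac1\theta\int_{E\cap Q^z}|u-c|^p\,dx,
\]
which gives \eqref{cell1}. The set $Q+B_1$ is covered by cells contained in $B$. Hence the left-hand side of \eqref{cell2} with $r=1$ is at most $C\int_{E\cap B}|u-c|^p$ for every $c$, and \eqref{cell2} follows from Lemma \ref{poinc}. Now \eqref{summed} and Lemma \ref{subdiv} give \eqref{fix}.

For the converse take $\Omega=B_{\ell+k_0+R}$, and let $w$ be the extension of $u=\chi_A$, where $A\subset E$. Lemma \ref{subdiv} gives $\E_{2\ell}(w,B)\le C\E_R(w,B)$. Translating, we get for all $z\in\Z^d$
\[
|B^z\cap A|\;|B^z\cap(E\setminus A)|\le C\int_A\int_{E\setminus A}a(y-x)\,dy\,dx .
\]
For $z=0$ and $A\subset E\cap Q$ the left-hand side is at least $\theta|A|$, and (i) follows. If the right-hand side vanishes, then $\chi_A$ is a.e.\ constant on each $E\cap B^z$. Neighbouring sets overlap in positive measure, so $\chi_A$ is a.e.\ constant on $E$. This is (ii).
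\end{proof}

We turn to $p$-extension sets. The next lemma adapts the argument of \cite{HKT} to measurable sets.

\begin{lemma}\label{density}
Let $1\le p<\infty$ and let $E$ be a $p$-extension set. There is $c>0$ such that
\begin{equation}\label{dens}
|E\cap B_\rho(x)|\ge c\rho^d\quad\text{for }x\in K,\ 0<\rho\le\sqrt d .
\end{equation}
\end{lemma}
\begin{proof}
We may assume $x\in Q$ and $\rho\le1$. The sphere $\partial B_{\rho/4}(x)$ contains a point $x'\in K$. Otherwise there is a smooth $\varphi$, equal to $1$ near $x$ and to $0$ outside $B_1(x)$, with $\nabla\varphi=0$ on $K$. Its extension $v$ would be constant and would take both values $0$ and $1$ on sets of positive measure.

The balls $B_{\rho/8}(x)$ and $B_{\rho/8}(x')$ are disjoint and lie in $B_{\rho/2}(x)\cap B_{\rho/2}(x')$. So for one of the two centres, say $y$, the function $m(s)=|E\cap B_s(y)|$ satisfies $m(\rho/8)\le m_0/2$, where $m_0=m(\rho/2)$. For $j\ge1$ let $s_j$ be the largest radius with $m(s_j)=2^{-j}m_0$. Then $s_1\ge\rho/8$ and $s_j$ decreases strictly to $0$.

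Take $\varphi$ equal to $1$ on $B_{s_{j+1}}(y)$ and to $0$ outside $B_{s_j}(y)$, with $|\nabla\varphi|\le2/(s_j-s_{j+1})$. Its extension $v$ takes each of the values $0$ and $1$ on a subset of $B_\rho(x)$ of measure at least $2^{-j-1}m_0$. Let $\sigma=1/(2dp)$ and $1/q=1/p-\sigma$. The Sobolev--Poincar\'e inequality in $B_\rho(x)$ gives
\[
(2^{-j}m_0)^{1/q}\le C\rho^{1-d\sigma}\|\nabla v\|_{L^p(B)}\le C\rho^{1-d\sigma}\frac{(2^{-j}m_0)^{1/p}}{s_j-s_{j+1}} .
\]
Thus $s_j-s_{j+1}\le C\rho^{1-d\sigma}(2^{-j}m_0)^\sigma$. Summing over $j$ we get $\rho/8\le C\rho^{1-d\sigma}m_0^\sigma$. Since $B_{\rho/2}(y)\subset B_\rho(x)$, this proves \eqref{dens}.
\end{proof}

By \eqref{dens} and Lebesgue's density theorem, a $p$-extension set differs from $K$ by a null set. For such sets we assume from now on that $E=K$.

Fix $\eta\in C_c^\infty(B_3)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$. For $0<s\le\sqrt d$ and $\dist(x,E)\le s$ set
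\[
\kappa_s(x,y)=\frac{\eta((y-x)/s)}{\int_E\eta((y'-x)/s)\,dy'} .
\]
The denominator is at least $cs^d$ by \eqref{dens}. Hence $\kappa_s(x,\cdot)$ is supported in $B_{3s}(x)$, and
\begin{equation}\label{kap}
\int_E\kappa_s(x,y)\,dy=1,\qquad \kappa_s+s|\nabla_x\kappa_s|+s|\partial_s\kappa_s|\le Cs^{-d}.
\end{equation}

\begin{lemma}\label{split}
Let $1\le p<\infty$ and let $E$ be a $p$-extension set. For $0<r\le1$ and $u\in L^p_\loc(E)$ there is $v\in W^{1,p}(B)$ such that
\[
\frac1{r^p}\int_{E\cap B}|u-v|^p\,dx+\int_B|\nabla v|^p\,dx\le\frac C{r^{d+p}}\,\E_r(u,E\cap B_{k+1}).
\]
\end{lemma}
\begin{proof}
The function $\int_E\kappa_{r/3}(x,y)u(y)\,dy$ is smooth near $E$. Let $\varphi\in C^\infty(\R^d)$ agree with it near $E\cap\overline{B_k}$. By \eqref{kap}, for $x\in E\cap B_k$,
\[
|\varphi(x)-u(x)|+r|\nabla\varphi(x)|\le\frac C{r^d}\int_{E\cap B_r(x)}|u(y)-u(x)|\,dy .
\]
Apply H\"older's inequality, integrate over $E\cap B_k$, and take for $v$ the extension of $\varphi$ given by Definition \ref{sob}.
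\end{proof}

The same computation applies to the standard mollification $\widetilde w$ at scale $r$ of a function $w$ on an open set $A$, and gives
\begin{equation}\label{moll}
\int_{A(r)}\Bigl(\frac{|w-\widetilde w|^p}{r^p}+|\nabla\widetilde w|^p\Bigr)dx\le\frac C{r^{d+p}}\,\E_r(w,A).
\end{equation}

We now define the operator of Theorem \ref{main}, a variant of those in \cite{HKT,Sh}. With $\rho(x)=\dist(x,E)\le\sqrt d/2$, let $Tu=u$ on $E$ and
\[
Tu(x)=\int_E\kappa_{\rho(x)}(x,y)u(y)\,dy\qquad\text{for }x\notin E .
\]
The values of $Tu$ in $B_{\ell/2}$ depend only on those of $u$ in $E\cap B$.

\begin{lemma}\label{whit}
Let $1<p<\infty$ and let $E$ be closed and satisfy \eqref{dens}. For $c\in\R$, $v\in W^{1,p}(B)$ and $|\xi|\le1$,
\begin{gather}
\int_{B_{\ell/2}}|Tu-c|^p\,dx\le C\int_{E\cap B}|u-c|^p\,dx,\label{w1}\\
\int_Q|Tv(x+\xi)-Tv(x)|^p\,dx\le C|\xi|^p\int_B|\nabla v|^p\,dx.\label{w2}
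\end{gather}
\end{lemma}
\begin{proof}
Let $M$ be the Hardy--Littlewood maximal operator, which is bounded on $L^p$. By \eqref{kap}, $|Tu-c|\le CM((u-c)\chi_{E\cap B})$ a.e.\ in $B_{\ell/2}$, and \eqref{w1} follows.

Let $g=M(|\nabla v|\chi_B)$. We use the classical inequality
\begin{equation}\label{hed}
\int_{B_s(x)}|v(y)-v(x)|\,dy\le Cs^{d+1}g(x)\quad\text{for a.e.\ $x$ and all $B_s(x)\subset B$.}
\end{equation}
It gives $|Tv-v|\le C\rho g$ a.e.\ in $B_{\ell/2}$. Let $x\in Q$. If $\rho(x)\le4|\xi|$, then $\rho(x+\xi)\le5|\xi|$, and hence
\begin{equation}\label{point}
|Tv(x+\xi)-Tv(x)|\le|v(x+\xi)-v(x)|+C|\xi|\bigl(g(x)+g(x+\xi)\bigr).
\end{equation}
If $\rho(x)>4|\xi|$, then $\frac34\rho(x)\le\rho\le\frac54\rho(x)$ on the segment $[x,x+\xi]$. By \eqref{kap} the function $\kappa_{\rho(x+\xi)}(x+\xi,\cdot)-\kappa_{\rho(x)}(x,\cdot)$ is bounded by $C|\xi|\rho(x)^{-d-1}$. It is supported in $B_{4\rho(x)}(x)\subset B$ and has zero integral on $E$. Integrating it against $v-v(x)$ and using \eqref{hed}, we get \eqref{point} again. Finally, \eqref{w2} follows by taking $L^p(Q)$-norms in \eqref{point}.
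\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). Estimate \eqref{w1} contains \eqref{cell1}. Let $r\le1$ and let $v$ be given by Lemma \ref{split}. Write $Tu=T(u-v)+Tv$ in $B_{\ell/2}$, and apply \eqref{w1} to the first term and \eqref{w2} to the second. For $|\xi|<r$ we get
\[
\int_Q|Tu(x+\xi)-Tu(x)|^p\,dx\le Cr^{-d}\,\E_r(u,E\cap B_{k+1}).
\]
Integrating in $\xi$ we obtain \eqref{cell2} with $a=\chi_{B_r}$. By \eqref{summed} and Lemma \ref{large}, inequality \eqref{unif} holds for $a=\chi_{B_r}$ and all $r>0$, with the same constants. By monotone convergence it holds for $r=\infty$ as well. For a radial non-increasing $a$, write $a=\int_0^\infty\chi_{\{a>t\}}\,dt$. Up to a null set, each $\{a>t\}$ is empty, a ball centred at $0$, or $\R^d$. Integration in $t$ gives \eqref{unif}.

(b)$\Rightarrow$(c). Take $\e=1$ and $\Omega=B_{\ell+k_0}$.

(c)$\Rightarrow$(a). This step is valid also for $p=1$. By Taylor's formula,
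\[
\limsup_jr_j^{-d-p}\,\E_{r_j}(\varphi,E\cap B_k)\le|B_1|\int_{E\cap B_k}|\nabla\varphi|^p\,dx .
\]
Let $\widetilde v_j$ be the mollification of $v_j$ at scale $r_j$. By \eqref{moll}, $\widetilde v_j-v_j\to0$ in $L^p_\loc(B)$ and
\[
\limsup_j\int_{B(r_j)}|\nabla\widetilde v_j|^p\,dx\le C\int_{E\cap B_k}|\nabla\varphi|^p\,dx .
\]
Since $v_j=\varphi$ on $E\cap B$, the theorems of Poincar\'e and Rellich provide a subsequence converging in $L^p_\loc(B)$. Its limit $v$ has the properties in Definition \ref{sob}.
\end{proof}

\subsection{The case $p=1$}
We replace Lemma \ref{whit} by a construction on the lattice $\Z^d$, whose {\em edges} are the pairs of nearest neighbours. For disjoint sets let $e(A,A')$ be the number of edges joining $A$ to $A'$. We set $P(A)=e(A,\Z^d\setminus A)$ and $\TV(g)=\sum|g(x)-g(y)|$, where the sum runs over all edges. A {\em cube of side $n$} is a translate of $\{1,\dots,n\}^d$.

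The next lemma uses ball growing, as in \cite{GVY}. On general graphs that method loses a logarithmic factor, and the point here is that the constant depends only on $d$.

\begin{lemma}\label{part}
Let $\varrho$ be a pseudo-distance on a finite set $W\subset\Z^d$. For $A\subset W$ let
\[
m(A)=\sum_{x\in A}\ \sum_{y\in W,\,|y-x|=1}\varrho(x,y).
\]
For every $t>0$ there is a partition of $W$ into sets $A_i$ of $\varrho$-diameter at most $t$ such that $\sum_iP(A_i)\le C_d\,(P(W)+m(W)/t)$.
\end{lemma}
\begin{proof}
After rescaling $\varrho$, it is enough to obtain diameters at most $D=D(d)$ and $\sum_iP(A_i)\le C_d(P(W)+m(W))$. We say that $V\subset W$ is {\em light} if $m(V\cap q)\le2^dn^{d-1}$ for every $n$ and every cube $q$ of side $n$.

{\em Step 1: reduction to light sets.} Start with $W'=W$. As long as some cube $q$ of side $n$ satisfies $m(W'\cap q)>n^{d-1}$, choose one with $n$ minimal and remove $W'\cap q$ from $W'$. If $n=1$ the removed set is a point. If $n\ge2$ it is light, by minimality and because $q$ is covered by $2^d$ cubes of side $n-1$. The final remainder is also light. An edge joining two different parts leaves one of the chosen cubes, and $P(q)=2dn^{d-1}\le2d\,m(W'\cap q)$. So the perimeters of the parts add up to at most $P(W)+4d\,m(W)$.

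We claim that every non-empty light set $V$ contains a non-empty set $A$ of diameter at most $D$ with
\begin{equation}\label{carve}
e(A,V\setminus A)\le\tfrac14P(A).
\end{equation}
Subsets of light sets are light, so we may remove such sets $A_i$ one at a time until $V$ is exhausted. Then $\sum_iP(A_i)\le P(V)+\frac12\sum_iP(A_i)$, that is, $\sum_iP(A_i)\le2P(V)$. Thus the claim implies the lemma.

{\em Step 2: a large set of small diameter.} Let $\lambda$ be the maximum of $\#A/P(A)$ over non-empty $A\subset V$, attained at $A_*$. Let $n=\max\{1,\lfloor\lambda/4\rfloor\}$, so that
\begin{equation}\label{cheeger}
P(A)\ge\frac{\#A}{8n}\quad\text{for all }A\subset V .
\end{equation}
Tile $\Z^d$ by cubes of side $n$. For some tile $q$ we have $N:=\#(A_*\cap q)>0$, and at most $N/\lambda$ edges of $q$ join $A_*$ to its complement. Join each ordered pair of points of $q$ by the path that adjusts the coordinates one after the other. Each edge lies on at most $n^{d+1}$ of these paths, and each point on at most $dn^{d+1}$.

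There are $Nn^d$ paths starting in $A_*$, and at most $Nn^d/4$ of them leave $A_*$ (none if $n=1$). In particular $N\ge3n^d/4$. Since $V$ is light, the sum of $m(\gamma\cap V)$ over all paths $\gamma$ is at most $d2^dn^{2d}$. So at most $n^{2d}/4\le Nn^d/3$ paths have $m(\gamma\cap V)>D_0:=d2^{d+2}$. Therefore at least $Nn^d/3$ paths stay in $A_*$ and have endpoints at $\varrho$-distance at most $D_0$. Hence there is $x_0\in V$ such that
\[
\#\{y\in V\cap q:\varrho(x_0,y)\le D_0\}\ge n^d/3 .
\]

{\em Step 3: proof of the claim.} Fix an integer $J=J(d)$ with $(65/64)^J>3(2J+1)^d$, and let $L=192\cdot2^d(2J+1)^{d-1}$. Let $q_s$ be the cube of side $n+2s$ concentric with $q$. Averaging over $\tau\in[D_0,D_0+L]$, we find a ball $U=\{y\in V:\varrho(x_0,y)\le\tau\}$ such that
\[
e\bigl(U\cap q_{Jn},(V\setminus U)\cap q_{Jn}\bigr)\le\frac{m(V\cap q_{Jn})}L\le\frac{n^{d-1}}{192}.
\]
Let $U_s=U\cap q_s$. Then $\#U_s\ge n^d/3$, and $P(U_s)\ge n^{d-1}/24$ by \eqref{cheeger}. There is $0\le s<Jn$ with
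\[
\#U_{s+1}-\#U_s\le\frac{\#U_s}{64n}\le\frac{P(U_s)}8 ,
\]
since otherwise $\#U_{Jn}\ge(1+\frac1{64n})^{Jn}n^d/3\ge(65/64)^Jn^d/3>\#q_{Jn}$.

An edge from $U_s$ to $V\setminus U_s$ ends either in $(V\setminus U)\cap q_{Jn}$ or in $U_{s+1}\setminus U_s$, and a point outside $q_s$ has at most one neighbour in $q_s$. So there are at most $P(U_s)/8$ edges of each kind. Thus $A=U_s$ satisfies \eqref{carve}, with $D=2(D_0+L)$.
\end{proof}

The passage from partitions to retractions follows \cite{CKR,LN}, and the use of the minimax theorem follows \cite{Mo}.

\begin{lemma}\label{lin}
For every finite $H\subset\Z^d$ there is a linear operator $\mathcal L$ on the real functions on $\Z^d$ such that $\mathcal Lg=g$ outside $H$, $\mathcal Lg$ depends only on the values of $g$ outside $H$, and $\TV(\mathcal Lg)\le C_d\TV(g)$.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the set of edges meeting $H\ne\emptyset$, and $X$ the set of their endpoints. A {\em retraction} is a map $\pi:X\to X\setminus H$ that fixes $X\setminus H$. We first show that for every pseudo-distance $\varrho$ on $X$ some retraction satisfies
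\begin{equation}\label{retr}
\sum_{\mathcal N}\varrho(\pi x,\pi y)\le C_d\,\Sigma,\qquad\text{where }\Sigma=\sum_{\mathcal N}\varrho(x,y).
\end{equation}
Let $f(x)=\varrho(x,X\setminus H)$. Then $\int_0^\infty P(\{f>t\})\,dt=\sum_{\mathcal N}|f(x)-f(y)|\le\Sigma$. So there are $t_j\in[2^j,2^{j+1}]$, $j\in\Z$, such that the sets $W_j=\{f>t_j\}\subset H$ satisfy $\sum_j2^jP(W_j)\le\Sigma$. Partition $W_j\setminus W_{j+1}$ into sets $A_{ij}$ by Lemma \ref{part} with $t=2^j$. Since the sets $W_j\setminus W_{j+1}$ are disjoint, we get $\sum_{i,j}2^jP(A_{ij})\le C_d\Sigma$.

On each $A_{ij}$ let $\pi$ be constant, equal to a point of $X\setminus H$ nearest to $A_{ij}$. There $\varrho(x,\pi x)\le2^j+2^{j+2}$. At the points of $H$ where $f=0$, choose $\pi x$ with $\varrho(x,\pi x)=0$. Edges inside one $A_{ij}$ do not contribute to \eqref{retr}. For the others use $\varrho(\pi x,\pi y)\le\varrho(x,y)+\varrho(x,\pi x)+\varrho(y,\pi y)$. The total is at most $\Sigma+5\sum_{i,j}2^jP(A_{ij})$, which proves \eqref{retr}.

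For a retraction $\pi$ and $A\subset X$ let
\[
G(\pi,A)=\sum_{\mathcal N}|\chi_A(\pi x)-\chi_A(\pi y)|-C_d\sum_{\mathcal N}|\chi_A(x)-\chi_A(y)| .
\]
Given a probability $\nu$ on the subsets of $X$, apply \eqref{retr} to $\varrho(x,y)=\int|\chi_A(x)-\chi_A(y)|\,d\nu(A)$. We obtain $\pi$ with $\int G(\pi,A)\,d\nu(A)\le0$. By von Neumann's minimax theorem for finite games, there is a probability $\mu$ on the retractions such that $\int G(\pi,A)\,d\mu(\pi)\le0$ for every $A$. Set $\mathcal Lg=\int g\circ\pi\,d\mu(\pi)$ on $H$. Taking $A=\{g>t\}\cap X$ and integrating in $t$, we get
\[
\sum_{\mathcal N}|\mathcal Lg(x)-\mathcal Lg(y)|\le C_d\sum_{\mathcal N}|g(x)-g(y)| .
\]
The terms corresponding to the other edges are unchanged.
\end{proof}

\begin{lemma}\label{Sr}
Let $E$ be closed and satisfy \eqref{dens}, and let $0<r\le1$. There is a linear map $S$, defined on the functions $f\in L^1(E)$ vanishing outside $B$, such that $Sf$ vanishes outside $B_{2\ell}$ and
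\[
\int_{\R^d}|\nabla Sf|+\frac1r\int_E|Sf-f|\,dx\le C\Bigl(\int_{\R^d}|\nabla V|+\frac1r\int_E|V-f|\,dx\Bigr)
\]
for every $V\in BV(\R^d)$ vanishing outside $B$.
\end{lemma}
\begin{proof}
For $i\in\Z^d$ let $q_i=r(i+Q)$ and $q_i^*=r(i+3Q)$. Let $I$ be the set of $i$ such that $q_i$ meets $E$. For these, $|E\cap q_i^*|\ge cr^d$. Let $H$ be the set of $i\notin I$ such that $q_i^*$ meets $B$. Put $g(i)=f_{E\cap q_i^*}$ for $i\in I$ and $g(i)=0$ otherwise, and define $Sf=\mathcal Lg(i)$ on $q_i$.

Let $G(i)=V_{q_i}$. Poincar\'e's inequality gives $\int_{q_i^*}|V-G(i)|\le Cr\int_{q_i^*}|\nabla V|$. Denote by $\Lambda$ the quantity in brackets in the statement. Summing over $i$, we get
\[
r^{d-1}\TV(G)+r^{d-1}\sum_{i\in I}|g(i)-G(i)|\le C\Lambda .
\]
The function $G'$ equal to $g$ on $I$ and to $G$ elsewhere agrees with $g$ outside $H$. Hence
\[
\int_{\R^d}|\nabla Sf|=r^{d-1}\TV(\mathcal LG')\le Cr^{d-1}\TV(G')\le C\Lambda .
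\]
On $E\cap q_i$ we have $|Sf-f|\le|g(i)-G(i)|+|G(i)-V|+|V-f|$, which bounds the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
The implications (b$'$)$\Rightarrow$(c)$\Rightarrow$(a) are proved as before. Assume (a) and let $r\le1$. Take $\psi\in C_c^\infty(B)$ whose integer translates $\psi_z$ add up to $1$, and let $S_z$ be the translates of $S$. Set
\[
c_z=u_{E\cap B^z},\qquad f_z=\psi_z(u-c_z),\qquad w=\sum_z(c_z\psi_z+S_zf_z),
\]
and let $Tu=u$ on $E$ and $Tu=w$ elsewhere. Then $Tu-w=\chi_E\sum_z(f_z-S_zf_z)$. Lemma \ref{Sr} with $V=0$ and Poincar\'e's inequality show that $\|Sf\|_{L^1}\le Cr^{-1}\|f\|_{L^1}$. So $T$ has norm at most $C/r$.

Let $e_z=r^{-d-1}\E_r(u,E\cap B_{k+1}(z))$, and let $v$ be given by Lemma \ref{split}. By Poincar\'e's inequality in $B$,
\[
\int_B|v-c_0|\,dx+\int_{E\cap B}|u-c_0|\,dx\le Ce_0 .
\]
We may therefore apply Lemma \ref{Sr} with $V=\psi(v-c_0)$. After a translation we obtain
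\[
\int_{\R^d}|\nabla S_zf_z|+\frac1r\int_E|S_zf_z-f_z|\,dx\le Ce_z .
\]
Moreover $|c_z-c_{z'}|\le C(e_z+e_{z'})$ for neighbouring $z,z'$, since $E\cap Q^z\subset B^z\cap B^{z'}$. This controls $\nabla\sum_zc_z\psi_z=\sum_z(c_z-c_0)\nabla\psi_z$. Altogether,
\[
\int_{B_{\ell/2}}|\nabla w|+\frac1r\int_{B_{\ell/2}}|Tu-w|\,dx\le C\sum_{|z|\le3\ell}e_z .
\]
Hence $\int_Q|Tu(x+\xi)-Tu(x)|\,dx\le Cr\sum_{|z|\le3\ell}e_z$ for $|\xi|<r$. This gives \eqref{cell2} with $a=\chi_{B_r}$ and with $k+1+3\ell$ in place of $k$. So (b$'$) holds for $r\le1$.

The case $r=1$ and the converse part of Theorem \ref{fixed} show that $E$ is $\chi_{B_1}$-connected. For $r>1$ we can then use $T^0$ and Lemma \ref{large}.
\end{proof}

\begin{rmk}
Lemma \ref{Sr} does not use periodicity. If $f=V$ on $E$, the functions $Sf$ are precompact in $L^1(\R^d)$ and tend to $f$ on $E$ as $r\to0$. Their limit along an ultrafilter is an extension of $f$, depends linearly on $f$, and has total variation at most $C\int|\nabla V|$. Thus a compact subset of $B$ satisfying \eqref{dens} has a bounded {\em linear} $BV$-extension operator as soon as it has a bounded one.
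\end{rmk}

\subsection{Compactness}
In the second case of the next statement no relation between $h$ and $\e$ is required.

\begin{corollary}\label{comp}
Let $1<p<\infty$, and let $\|u_\e\|_{L^p(\Omega\cap\e E)}$ be bounded. Assume one of the following:
\begin{itemize}
\item[\rm(i)] $E$ is $a$-connected and $\E_{a_\e}(u_\e,\Omega\cap\e E)\le C\e^{d+p}$;
\item[\rm(ii)] $E$ is a $p$-extension set and $\E_h(u_\e,\Omega\cap\e E)\le Ch^{d+p}$ for some $h=h_\e\to0$.
\end{itemize}
Then, along any sequence $\e_j\to0$, the functions $T_{\e_j}u_{\e_j}$ are precompact in $L^p_\loc(\Omega)$ and their limit points lie in $W^{1,p}(\Omega)$.
\end{corollary}
\begin{proof}
In case (i) put $h=\e$. Let $w_\e=T_\e u_\e$, and let $\widetilde w_\e$ be its mollification at scale $h$. By Theorem \ref{fixed} or \ref{main} and by \eqref{moll}, for $\Omega'\subset\subset\Omega$ and $\e$ small,
\begin{equation}\label{bounds}
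\|\widetilde w_\e\|_{W^{1,p}(\Omega')}\le C,\qquad\|w_\e-\widetilde w_\e\|_{L^p(\Omega')}\le Ch,
\end{equation}
with $C$ independent of $\Omega'$. The conclusion follows from Rellich's theorem.
\end{proof}

\section{An application to homogenization}\label{sect-hom}
We now treat the regime in which the horizon is much smaller than the period. The limit is the one obtained by letting first $h\to0$ and then $\e\to0$.

\begin{thm}
Let $1<p<\infty$, let $\Omega$ be bounded and Lipschitz, let $E$ be a $p$-extension set, and let $a$ satisfy \eqref{kernel}. If $h/\e\to0$, then the functionals \eqref{energy} $\Gamma$-converge in $L^p(\Omega)$ to the functional equal to $\int_\Omega f_\hom(\nabla u)\,dx$ on $W^{1,p}(\Omega)$ and to $+\infty$ elsewhere, where
\[
f_\hom(\zeta)=\inf_{w\in W^{1,p}_{\rm per}(Q)}\int_{Q\cap E}\int_{\R^d}a(\xi)\,|(\zeta+\nabla w(y))\cdot\xi|^p\,d\xi\,dy .
\]
\end{thm}
\begin{proof}
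For $u\in W^{1,p}(\Omega)$ and $u_1\in L^p(\Omega;W^{1,p}_{\rm per}(Q))$ write $Z(x,y)=\nabla u(x)+\nabla_yu_1(x,y)$ and
\[
\Phi(u,u_1;A)=\int_A\int_{Q\cap E}\int_{\R^d}a(\xi)|Z(x,y)\cdot\xi|^p\,d\xi\,dy\,dx .
\]
Approximating $\nabla u$ by simple functions, we see that $\inf_{u_1}\Phi(u,u_1;A)=\int_Af_\hom(\nabla u)\,dx$.

{\em Lower bound.} Let $u_\e\to u$ along a sequence on which $F_\e(u_\e)$ has a finite limit. Corollary \ref{comp}(ii) applies with horizon $r_0h$. Since $\chi_{\e E}$ tends weakly$^*$ to $\theta>0$, the functions $w_\e=T_\e u_\e$ tend to $u$ in $L^p_\loc(\Omega)$, and $u\in W^{1,p}(\Omega)$. Fix a Lipschitz set $\Omega'\subset\subset\Omega$. By \eqref{bounds} and the two-scale compactness theorem for bounded sequences in $W^{1,p}$ \cite{Al,LNW}, a subsequence of $\nabla\widetilde w_\e$ two-scale converges in $\Omega'$ to $Z$, for some $u_1$.

Fix $\xi$ and let $D_\e=(w_\e(\cdot+h\xi)-w_\e)/h$, which is bounded in $L^p(\Omega')$ by \eqref{bounds}. Let $\phi_\e(x)=\phi(x,x/\e)$, with $\phi$ smooth, compactly supported in $x\in\Omega'$ and periodic in $y$. Then $|\nabla\phi_\e|\le C/\e$. Moving the difference quotient onto $\phi_\e$ and using \eqref{bounds}, we get
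\[
\int D_\e\phi_\e\,dx=\int\widetilde w_\e\,\frac{\phi_\e(x-h\xi)-\phi_\e(x)}h\,dx+O\Bigl(\frac h\e\Bigr)=\int(\nabla\widetilde w_\e\cdot\xi)\,\phi_\e\,dx+O\Bigl(\frac h\e\Bigr).
\]
So $D_\e$ two-scale converges to $Z\cdot\xi$. The function $\chi_\e(x)=\chi_{\e E}(x)\chi_{\e E}(x+h\xi)$ differs from $\chi_{\e E}$ on a subset of $\Omega'$ of vanishing measure, because $h/\e\to0$. Hence $\chi_\e D_\e$ two-scale converges to $\chi_E(y)Z\cdot\xi$. By the lower semicontinuity of the $L^p$-norm under two-scale convergence and Fatou's lemma in $\xi$,
\[
\lim F_\e(u_\e)\ge\Phi(u,u_1;\Omega')\ge\int_{\Omega'}f_\hom(\nabla u)\,dx .
\]
We conclude by letting $\Omega'$ increase to $\Omega$.

{\em Upper bound.} Let $u$ and $u_1$ be smooth and compactly supported in $x\in\R^d$, and set $u_\e(x)=u(x)+\e u_1(x,x/\e)$. Then $|\nabla u_\e|\le C$ and $|\nabla^2u_\e|\le C/\e$. So the quotient $(u_\e(x+h\xi)-u_\e(x))/h$ is bounded by $C|\xi|$ and equals $Z(x,x/\e)\cdot\xi+O(\e|\xi|+|\xi|^2h/\e)$. Dropping the constraint $x+h\xi\in\Omega\cap\e E$ and using dominated convergence in $\xi$, we obtain $\limsup F_\e(u_\e)\le\Phi(u,u_1;\Omega)$. Smooth pairs are dense, $\Phi$ is continuous, and the upper $\Gamma$-limit is lower semicontinuous. Hence the upper $\Gamma$-limit at any $u\in W^{1,p}(\Omega)$ is at most $\Phi(u,u_1;\Omega)$ for every $u_1$. Taking the infimum over $u_1$ completes the proof.
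\end{proof}

\end{document}
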